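\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Translation lengths in $Out(F_n)$\\ by induction on rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Alibegovi\'c's theorem that the translation
lengths of infinite order elements of $Out(F_n)$ have a positive lower
bound. The proof assumes only basic facts about free groups, trees and
nonnegative matrices, and it gives an explicit bound.
\end{abstract}

\section{Introduction}

The translation length \cite{gs} of an element $g$ of a finitely generated
group with word length $\|\cdot\|$ is
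\[ \tau(g)=\lim_{k\to\infty}\frac{\|g^k\|}{k}\, . \]
In a mapping class group it vanishes only on torsion elements, by a theorem
of Farb, Lubotzky and Minsky \cite{flm}. Alibegovi\'c \cite{ali} found a
uniform version of this statement for $Out(F_n)$. We prove her theorem in
the following form.

\begin{thm}\label{main}
If $\mathcal{O}\in Out(F_n)$ has infinite order, then, with respect to the
Nielsen generators,
\[ \tau(\mathcal{O})\geq \varepsilon_n=(6n)^{1-2n}\, . \]
\end{thm}

Another finite generating set changes $\tau$ by a bounded factor. The
theorem has consequences for solvable and abelian subgroups
\cite{ali,but} and for outer automorphisms of virtually free groups
\cite{ps}.

The proof in \cite{ali} follows two quantities under iteration: the length
of a cyclic word, and the highest power that occurs in it. The first is
handled by the train track theory of Bestvina and Handel \cite{bh}. To make
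the second grow, one passes to a unipotent power and uses the improved
relative train tracks of Bestvina, Feighn and Handel \cite{bfh}, together
with their theorem that the iterates of any path eventually split into edges
and exceptional paths. Wigglesworth's extension to abelian subgroups
\cite{wig} uses further refinements of that theory.

We use the same two quantities, but never describe the iterates of a general
word. Their combined growth rate $\sigma$ cannot increase on restriction to
an invariant free factor, so we can induct on the rank. If $\sigma$ is
small, a bounded power of the automorphism preserves a free splitting with
one edge. By induction a further bounded power is inner on the vertex
groups, and then only words of the form $u^kxv^k$ are left to consider.
Relative train tracks, unipotent automorphisms, Nielsen and exceptional
paths, and the Bounded Cancellation Lemma are not needed.

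Several ingredients come from earlier work. The function $\alpha$ below and
the idea of Lemma~\ref{lip} are from \cite{ali}, where Brinkmann is credited
with the suggestion to look at exponents. Proposition~\ref{split}, which
supplies the splitting, is essentially due to Bestvina and Handel; see
\cite[Theorem~2.2]{mut} for a formulation with trees, and \cite{ct,fm} for
train tracks on free products. We prove it in full by a shortened form of
the eigenvalue minimization in \cite[\S1]{bh}, collapsing every invariant
subgraph and making all the folds at once. Induction over invariant
splittings is familiar from the study of growth of lengths \cite{lev,mut}.
The contribution of this note is to apply it to $\sigma$, where it replaces
the structure theory of \cite{bfh}.

\section{Growth and splittings}

Fix a basis of $F_n$. The Nielsen generators of $Aut(F_n)$ and $Out(F_n)$
exchange two basis elements, invert one, or are twists, which replace one
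basis element $x$ by $xy$ for another basis element $y$.

\begin{defn}
For $1\neq w\in F_n$, let $\ell(w)$ be the cyclically reduced length of $w$.
Let $\alpha(w)$ be the largest $p$ such that some cyclically reduced
conjugate of $w$ contains $p$ consecutive copies of a nonempty word. For
$\Phi\in Aut(F_n)$ put
\[ h(w)=\max\{\alpha(w),\log_2\ell(w)\}\, ,\qquad
\sigma(\Phi)=\sup_{w\neq1}\ \limsup_{k\to\infty}\frac{h(\Phi^k(w))}{k}\, . \]
The number $\sigma(\Phi)$ depends only on the outer class $\mathcal{O}$ of
$\Phi$, and we also denote it by $\sigma(\mathcal{O})$.
\end{defn}

\begin{lem}\label{lip}
If $g$ is a Nielsen generator and $w\neq 1$, then $|h(g(w))-h(w)|\leq1$.
\end{lem}

\begin{proof}
Only twists can change $h$. It suffices to show that $h(g(w))\geq h(w)-1$
when $g$ sends $x$ to $xy^{\epsilon}$, for both signs $\epsilon=\pm1$. Since
$g^{-1}$ at most doubles lengths, we need only check this for $\alpha$.

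Powers of $y$ are fixed. Any other cyclically reduced word is, up to cyclic
permutation, a product of blocks $z_1y^{m_1}\cdots z_qy^{m_q}$, where the
$z_i$ are letters other than $y^{\pm1}$, $m_i\in\mathbb{Z}$, and indices are
read modulo $q$. Applying $g$ adds $\epsilon$ to $m_i$ if $z_i=x$, and
subtracts $\epsilon$ from $m_i$ if $z_{i+1}=x^{-1}$. When $z_{i+1}=z_i^{-1}$
there is no net change in $m_i$, so the result is still cyclically reduced.

Suppose that $u^p$ occurs in $w$. If $u$ is a power of $y$, then some
$|m_i|$ is at least $p$, and it drops by at most $1$. Otherwise $u^p$
contains $v^{p-1}z$, where $v$ is a cyclic permutation of $u$ beginning with
a letter $z\neq y^{\pm1}$. Each of these $p-1$ copies of $v$ consists of
whole blocks and is followed by $z$, so they all change in the same way. In
both cases $\alpha(g(w))\geq p-1$.
\end{proof}

\begin{cor}\label{basic}
Let $\Phi$ be an automorphism in the outer class $\mathcal{O}$.
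\begin{enumerate}
\item $\sigma(\mathcal{O})\leq\tau(\mathcal{O})$.
\item $\sigma(\Phi^r)\leq r\,\sigma(\Phi)$ for $r\geq1$.
\item $\sigma(\Phi)$ does not depend on the basis.
\item $\sigma(\Phi|_A)\leq\sigma(\Phi)$ if $A\neq1$ is a free factor with
$\Phi(A)=A$.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma~\ref{lip} gives $h(\Phi^k(w))\leq h(w)+\|\mathcal{O}^k\|$, whence (1).
For (2), pass to a subsequence. A change of basis is a finite product of
generators and their inverses, so it changes $h$ by a bounded amount. This
gives (3), and (4) follows by extending a basis of $A$ to one of $F_n$.
\end{proof}

\begin{ex}
Let $\Phi$ send the basis $(x_1,x_2,x_3)$ to $(x_1,\,x_2x_1,\,x_3w)$, where
$w$ is any element of $A=\langle x_1,x_2\rangle$. There is no need to study
the iterates of $x_3$, since $\Phi^k(x_2)=x_2x_1^k$ already gives
$\sigma(\Phi)\geq\sigma(\Phi|_A)\geq1$. In general, too, we will look for
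powers only when the automorphism is inner on the smaller factors.
\end{ex}

The next lemma will produce those powers.

\begin{lem}\label{power}
Let $u,x,v\in F_n$ with $uxv\neq x$. There is a constant $c$ such that, for
all $k>c$, the reduced form of $u^kxv^k$ contains $k-c$ consecutive copies
of a nonempty word.
\end{lem}

\begin{proof}
Put $z=xvx^{-1}$, so that $u^kxv^k=u^kz^kx$ and $uz\neq1$. If $u$ and $z$
commute, this is $(uz)^k\cdot x$. If not, it is $u^k\cdot z^kx$, and the
infinite reduced words $\lim u^{-k}$ and $\lim z^kx=\lim z^k$ are distinct,
because the stabilizer of an end of $F_n$ is cyclic. In either case the
first factor is the $k$th power of a fixed nontrivial element, and a bounded
number of its letters cancel against the second factor.
\end{proof}

For the rest of this section let $n\geq2$. An \emph{$F_n$-tree} will mean a
simplicial tree on which $F_n$ acts with finitely many orbits of edges,
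trivial setwise edge stabilizers, and no global fixed point. It is
\emph{minimal} if it has no proper invariant subtree. By Bass--Serre theory
\cite{ser}, an $F_n$-tree $T$ expresses $F_n$ as the free product of
$\pi_1(T/F_n)$ and one vertex stabilizer from each orbit.

A \emph{representative} of $\Phi\in Aut(F_n)$ is a self-map $f$ of an
$F_n$-tree which satisfies $f(gp)=\Phi(g)f(p)$ and sends vertices to
vertices and edges to edge paths. These paths may backtrack or be constant,
and we do not tighten them when we iterate. Every $\Phi$ has a
representative on the Cayley tree. The \emph{transition matrix} $M$ of $f$
is indexed by the orbits of edges, and $M_{ab}$ counts the translates of $a$
crossed by $f(b)$, in either direction and with multiplicity. Its spectral
radius $\rho(f)=\rho(M)$ is the largest exponential growth rate of the
number of edges in a path $f^k(b)$.

We use the following parts of Perron--Frobenius theory for a nonnegative
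square matrix $M$ (see \cite{sen}). If $\xi$ is a positive vector, then
$M\xi\leq\lambda\xi$ implies $\rho(M)\leq\lambda$, and $M\xi\geq\lambda\xi$
implies $\rho(M)\geq\lambda$; likewise for row vectors. Passing to a
principal submatrix does not increase $\rho$. If $M$ is irreducible, then
$\rho(M)$ has positive left and right eigenvectors, and $\rho(M')<\rho(M)$
whenever $0\leq M'\leq M$ and $M'\neq M$.

\begin{lem}\label{min}
The infimum of $\rho$ over all representatives of $\Phi$ is attained by a
representative $f\colon T\to T$ such that $T$ is minimal and the transition
matrix is irreducible, of size $d\leq3n-3$.
\end{lem}

\begin{proof}
Given a representative $f_0$, choose $f\colon T\to T$ with
$\rho(f)\leq\rho(f_0)$ and with the number $d$ of edge orbits as small as
possible. Its matrix $M$ is not zero, since the value of a constant $f$
would be a global fixed point.

The tree $T$ is minimal, for otherwise we could restrict $f$ to a proper
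invariant subtree and follow it by the retraction onto that subtree. Also
$M$ is irreducible. Otherwise some nonempty proper set of edge orbits has
images crossing only edges of that set, and we could collapse those edges;
the map $f$ descends, and the quotient has no global fixed point because $T$
is minimal. Either operation would replace $M$ by a smaller principal
submatrix.

Suppose a vertex $p$ has valence two, with edges $a$ and $b$. Its stabilizer
is finite, hence trivial. The edges $a$ and $b$ lie in different orbits,
since otherwise $T/F_n$ is a circle with one vertex and $n=1$. Take $\xi>0$
with $M\xi=\rho(f)\xi$, and say $\xi_a\leq\xi_b$. Erase the orbit of $p$
from the vertex set, and follow $f$ by the equivariant map that collapses
$b$ and stretches $a$ over the new edge $a\cup b$. The new matrix $M'$ is
obtained by adding column $b$ to column $a$ and then deleting row and column
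$b$. If $\xi'$ is $\xi$ without its entry $\xi_b$, then
$M'\xi'\leq\rho(f)\xi'$. Thus $\rho(M')\leq\rho(f)$, contrary to the choice
of $d$.

Minimality excludes valence one. So if $T/F_n$ has $V_0$ vertices with
trivial group and $V_1$ other vertices, then $3V_0\leq2d$. Comparing ranks
in the free product decomposition gives
\[ n\geq(d-V_0-V_1+1)+V_1\geq d/3+1\, . \]

Finally, by irreducibility each nonzero entry of the integer matrix $M$ lies
on a cycle of some length $j\leq d$, so
$M_{ab}\leq(M^j)_{aa}\leq\rho(f)^j$. Hence only finitely many such matrices
have spectral radius below a given bound, and the infimum is attained.
\end{proof}

Fix $f\colon T\to T$ as in Lemma~\ref{min} and put $\lambda=\rho(f)$. Using
a positive left eigenvector for the lengths of the edges, we may assume that
$f$ runs over the image of each edge at constant speed $\lambda$.

\begin{lem}\label{fold}
If $\lambda>1$, then every iterate of $f$ is injective on every edge.
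\end{lem}

\begin{proof}
Otherwise some $f^k$ backtracks at an interior point $p$ of an edge. Then
$f^j(p)$ is a vertex for all $j\geq k$. It follows that
$f^j(p)\notin F_n\,p$ for every $j\geq1$, since one return to this orbit
would force infinitely many.

For $m\geq k$, let $S$ be the subdivision of $T$ at all points that $f^m$
sends to vertices. Then $f$ is also a representative on $S$, and $f^m$ maps
each edge of $S$ homeomorphically onto an edge of $T$. The transition matrix
$N$ of $f$ on $S$ is therefore irreducible. The edge lengths form a positive
left eigenvector, so $\rho(N)=\lambda$.

Let $a(t)$ and $b(t)$ parametrize, by arc length, the two edges of $S$ that
start at $p$. Edges of $S$ have length $O(\lambda^{-m})$, so we can take $m$
large enough that $f^ka=f^kb$ as parametrized paths, and that $f^ja$ and
$f^jb$ miss $F_n\,p$ for $1\leq j\leq k$. Let $S'$ be the quotient of $S$ by
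the identifications
\[ g\,f^ja(t)\sim g\,f^jb(t)\qquad(g\in F_n,\ 1\leq j\leq k)\, . \]
The two paths in each pair start at the same vertex and have the same
composite with $f^m$, so they are identified edge by edge, by successive
folds of edges with a common initial vertex. Such a fold turns a tree into a
tree, and a circuit in $S'$ would already appear after finitely many folds.
Thus $S'$ is a tree. It is an $F_n$-tree, because $f^m$ induces a
$\Phi^m$-equivariant map $S'\to T$ taking edges to edges. The map $f$
carries the identifications with index $j$ to those with index $j+1$, and
those with index $k$ are trivial. So $f$ descends to a representative on
$S'$.

In $S'$ the vertex $p$ still meets only the edges $a$ and $b$, and their
other endpoints now have the same image. Redefine the map to take this value
on all of $a\cup b$, and extend the change equivariantly. We obtain a
representative $f'$ of $\Phi$. Let $N'$ be $N$ with the columns of $a$ and
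$b$ replaced by zero. If $e'$ is the image in $S'$ of an edge $e$ of $S$,
then, by induction on $i$, the number of edges in $(f')^i(e')$ is the sum of
column $e$ of $(N')^i$. Hence $\rho(f')=\rho(N')<\rho(N)=\lambda$, which
contradicts the choice of $f$.
\end{proof}

\begin{prop}\label{split}
If $\sigma(\mathcal{O})<1/(3n)$, then for some $1\leq r\leq6n$ the class
$\mathcal{O}^r$ contains an automorphism $\Psi$ of one of two kinds:
\begin{enumerate}
\item $F_n=A*B$ with $A,B\neq1$, $\Psi(A)=A$ and $\Psi(B)=B$;
\item $F_n=A*\langle t\rangle$ with $t\neq 1$, $\Psi(A)=A$ and
$\Psi(t)\in tA$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\Phi$ in the class $\mathcal{O}$, and $f$ as above. Suppose first that
the image of some edge has at least two edges. By irreducibility, $f^d(e)$
then has at least two edges for every edge $e$, so $\lambda^d\geq2$. A path
$f^j(e)$ with more than $2d$ edges crosses some orbit of oriented edges
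twice. It therefore has a subpath $\gamma\cdot we_0$, where $w\in F_n$ and
$e_0$ is the first edge of $\gamma$. By Lemma~\ref{fold}, every $f^k$ is
injective on this subpath. Hence $f^k$ is locally injective, and so
injective, on the line
\[ \cdots\, w^{-1}\gamma\cdot\gamma\cdot w\gamma\,\cdots\, . \]
Its image is a line along which $\Phi^k(w)$ translates by $\lambda^k$ times
the length of $\gamma$. The translation distance in $T$ of an element is at
most a fixed multiple of its length $\ell$. Thus
$\sigma(\mathcal{O})\geq\log_2\lambda\geq1/d$, contrary to the hypothesis.

So $f$ sends edges to edges and permutes their $d$ orbits cyclically. As
$F_n$ acts freely on edges and $\Phi$ is bijective, $f$ is bijective on
edges, and is therefore an automorphism of $T$. With $r=2d$, the map $f^r$
sends each oriented edge to a translate of itself. Composing it with an
element of $F_n$, we get an automorphism $f_1$ of $T$ that fixes an edge
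$[p,q]$ pointwise and represents some $\Psi$ in the class $\mathcal{O}^r$.

Collapse all edges outside the orbit of $[p,q]$. The quotient is an
$F_n$-tree since $T$ is minimal, and $f_1$ induces an automorphism of it. So
$\Psi$ preserves the stabilizers $A$ and $B$ of $p$ and $q$ in the quotient.
If $p$ and $q$ lie in different orbits there, we have (1). If $q=tp$, then
$F_n=A*\langle t\rangle$ and $\Psi(t)p=f_1(tp)=tp$, which gives (2).
\end{proof}

\section{Proof of Theorem~\ref{main}}

Put $K_n=(6n)^{2n-1}$, and note that
\[ 6n\,K_mK_{n-m}\leq K_n\qquad(0<m<n)\, . \]
Since $\sigma\leq\tau$, the theorem follows from this statement, which we
prove by induction on $n$:
\begin{center}
\emph{if $\mathcal{O}\in Out(F_n)$ and $\sigma(\mathcal{O})<1/K_n$, then
$\mathcal{O}$ has order at most $K_n$.}
\end{center}

The group $Out(F_1)$ has order two. For $n\geq2$, take $r$, $\Psi$ and the
splitting from Proposition~\ref{split}, and let $m$ be the rank of $A$. By
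Corollary~\ref{basic},
\[ \sigma(\Psi|_A)\leq r\,\sigma(\mathcal{O})<6n/K_n\leq1/K_m\, , \]
so $\Psi|_A$ has order at most $K_m$ in $Out(A)$. If the splitting is $A*B$,
then in the same way $\Psi|_B$ has order at most $K_{n-m}$ in $Out(B)$.
Hence some power $\Theta=\Psi^j$, with $1\leq j\leq K_mK_{n-m}$, restricts
to an inner automorphism of $A$, and also of $B$ when $B$ is present. It
lies in the class $\mathcal{O}^{rj}$, where $rj\leq K_n$, so
$\sigma(\Theta)<1$.

It remains to show that $\Theta$ is inner. We compute in a basis of $F_n$
made from bases of the two factors, as Corollary~\ref{basic} allows.

\medskip
{\bf Case 1.} $F_n=A*B$. Let $\Theta|_A$ be conjugation by $u\in A$. For
nontrivial $x\in A$ and $y\in B$ we have
\[ \Theta^k(xy)=(u^kxu^{-k})\cdot\Theta^k(y)\, . \]
The two factors are nontrivial words in disjoint alphabets, so their reduced
forms concatenate to a cyclically reduced word. If $uxu^{-1}\neq x$, then
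Lemma~\ref{power} gives $\sigma(\Theta)\geq1$, which is false. Thus $\Theta$
is the identity on $A$, and by symmetry on $B$.

\medskip
{\bf Case 2.} $F_n=A*\langle t\rangle$. After composing $\Theta$ with
conjugation by an element of $A$, we may assume that it is the identity on
$A$ and that $\Theta(t)=vtu$ with $u,v\in A$. For $x\in A$, the element
$\Theta^k(tx)=v^ktu^kx$ is conjugate to
\[ t\cdot(u^kxv^k)\, , \]
which is cyclically reduced once the second factor is reduced. Since
$\sigma(\Theta)<1$, Lemma~\ref{power} shows that $uxv=x$ for all $x\in A$.
Taking $x=1$ gives $v=u^{-1}$, and it follows that $u$ centralizes $A$. So
$\Theta$ agrees with $g\mapsto u^{-1}gu$ both on $A$ and on $t$.

\medskip
In both cases $\mathcal{O}^{rj}=1$, and the induction is complete. \qed

\end{document}
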